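\documentclass[11pt]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}
\newtheorem{THMs}{Theorem}[section]
\newtheorem{LEM}{Lemma}
\newtheorem{CLA}{Claim}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Degree sums, independence number and hamiltonicity\\ in graphs of toughness greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract.}}
Sanka and Shan proved that a $t$-tough graph of order $n\ge3$ is hamiltonian if the degree sum of every two nonadjacent vertices exceeds $\frac{2n}{t+1}-2$. The quantity $\frac{n}{t+1}$ is the upper bound that toughness imposes on the independence number $\alpha$. We show that for $t>4$ it can be replaced by $\alpha$ itself, at the cost of an error term: degree sums of at least $2\alpha+c_t\min\{\alpha,\sqrt n\}$ force a hamiltonian cycle. In particular, for graphs whose minimum degree is at least a constant multiple of $\alpha$, Chv\'atal's toughness conjecture holds with the constant $5$, whereas the constant known for arbitrary graphs is $10^{29}$. No density or regularity is assumed. The statement is false for every $t<\frac94$.

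\section{Introduction}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. For a graph $G$, we write $d_G(v)$ for the degree of a vertex $v$, $\delta(G)$ for the minimum degree, $\alpha(G)$ for the independence number and $c(G)$ for the number of components. For a subgraph $H$, the set $N_G(H)$ consists of the vertices outside $H$ that have a neighbor in $H$. For a set $I$ of edges, $V(I)$ is the set of their ends. The least degree sum of two nonadjacent vertices is denoted by $\sigma_2(G)$, and is $\infty$ if $G$ is complete.

A graph $G$ is \emph{$t$-tough} if $|S|\ge t\cdot c(G-S)$ whenever $c(G-S)\ge2$. Chv\'atal~\cite{Chv} conjectured in 1973 that for some constant $t_0$, all $t_0$-tough graphs of order at least three are hamiltonian. Bauer, Broersma and Veldman~\cite{BBV} showed that $t_0$ cannot be less than $\frac94$. A recent preprint~\cite{Proof} proves the conjecture with $t_0=10^{29}$. What remains is to find out how much toughness is really needed.

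For small toughness, the classical results add a degree condition in the style of Dirac or Ore.

\begin{THMs}[Bauer, Broersma, van den Heuvel and Veldman~\cite{BBHV}]\label{thm:BBHV}
Every $t$-tough graph $G$ of order $n\ge3$ with $\delta(G)>\frac n{t+1}-1$ is hamiltonian.
\end{THMs}

\begin{THMs}[Sanka and Shan~\cite{SS}]\label{thm:SS}
Every $t$-tough graph $G$ of order $n\ge3$ with $\sigma_2(G)>\frac{2n}{t+1}-2$ is hamiltonian.
\end{THMs}

Shan~\cite{Shan} recently showed that the degree can be lowered much further for regular and almost regular graphs. In particular, for each $\varepsilon>0$, all large $4$-tough regular graphs of degree at least $\varepsilon n$ are hamiltonian. For fixed $t$, all of these results concern dense graphs.

A noncomplete $t$-tough graph has $\alpha(G)\le\frac n{t+1}$, so the hypothesis of Theorem~\ref{thm:BBHV} implies $\delta(G)\ge\alpha(G)$. This suggests comparing degrees with $\alpha(G)$ rather than with $n$. Chv\'atal and Erd\H os~\cite{CE} proved that \emph{connectivity} at least $\alpha(G)$ forces a hamiltonian cycle. Minimum degree does not, and Nash-Williams' theorem~\cite{NW71} on $2$-connected graphs with $\delta(G)\ge\alpha(G)$ also requires $\delta(G)\ge\frac{n+2}3$. Our result is that a small absolute amount of toughness replaces both high connectivity and density.

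\begin{THM}\label{main}
The following statements hold.
\begin{enumerate}[(a)]
\item Let $t>4$ and $K=\max\{5,\lceil \frac t{t-4}\rceil\}$. If $G$ is a $t$-tough graph of order $n\ge3$ and
\[
\sigma_2(G)\ \ge\ 2\alpha(G)+480K^2\min\{\alpha(G),\sqrt n\,\},
\]
then $G$ is hamiltonian.
\item For each $t<\frac94$, there are non-hamiltonian $t$-tough graphs with bounded independence number and arbitrarily large minimum degree. Hence (a) fails for such $t$, whatever constant replaces $480K^2$.
\end{enumerate}
\end{THM}

For example, a $5$-tough graph of order $n\ge 3$ is hamiltonian if
\[
\delta(G)\ge 6001\,\alpha(G)\qquad\text{or}\qquad \delta(G)\ge\alpha(G)+6000\sqrt n .
\]
The first condition does not involve $n$. The second allows degrees far below any linear function of $n$. For fixed $t>4$, Theorem~\ref{main}(a) recovers the bound of Theorem~\ref{thm:SS} up to $O(\sqrt n)$, and it improves that bound whenever $\alpha(G)$ is below $\frac n{t+1}$ by more than a suitable multiple of $\sqrt n$.

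Theorem~\ref{main} does not determine the best $t_0$. It places the toughness threshold for the graphs it covers in the interval $[\frac94,4]$, and I have not been able to close this gap. It does show that non-hamiltonian graphs of toughness at least $5$, if there are any, have $\sigma_2(G)=O(\alpha(G))$. The proof does not use~\cite{Proof} or~\cite{Shan}.

The proof joins highly connected subgraphs by disjoint paths that form two spanning trees, and then extracts an Euler tour as in Jaeger's argument~\cite{Jae}. The difficulty is that the number of these subgraphs is unbounded. A vertex may have few neighbors in each of them, and the vertices needed to hold one part of the graph together may also be needed to join it to other parts. We encode the first need in a matroid, and show that respecting this matroid costs arbitrarily little toughness.

Section 2 contains the tools, including the matroid lemma. Theorem~\ref{main} is proved in Section 3.

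\section{Preliminary results}

The first lemma is the argument of Chv\'atal and Erd\H os~\cite{CE}.

\begin{LEM}\label{lem:insert}
Let $C$ be a cycle of $G$ and $H$ a component of $G-V(C)$. If $|N_G(H)|\ge\alpha(G)$, then $G$ has a cycle $C'$ with $V(C')\supsetneq V(C)$.
\end{LEM}

\begin{proof}
Orient $C$, and write $x^+$ for the successor of $x$. The set consisting of one vertex of $H$ and all $x^+$ with $x\in N_G(H)$ is too large to be independent. If some such $x^+$ has a neighbor in $H$, replace $xx^+$ by a path through $H$. Otherwise $x^+y^+\in E(G)$ for distinct $x,y\in N_G(H)$. In this case replace $xx^+$ and $yy^+$ by $x^+y^+$ and an $(x,y)$-path through $H$.
\end{proof}

\begin{LEM}[Mader~\cite{Mad}]\label{lem:Mader}
A graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{LEM}

\begin{LEM}[Thomas and Wollan~\cite{TW}]\label{lem:TW}
In a $10p$-connected graph, any $p$ disjoint pairs of vertices can be joined by $p$ vertex-disjoint paths, one for each pair.
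\end{LEM}

\begin{LEM}[Nash-Williams~\cite{NW64}]\label{lem:NW}
A multigraph is a union of $q$ forests if and only if, for each $j\ge1$, any $j$ of its vertices span at most $q(j-1)$ edges.
\end{LEM}

We call such a multigraph \emph{$q$-sparse}. If it has $j$ vertices and exactly $q(j-1)$ edges, then it splits into $q$ spanning trees.

Let $\cP$ be a partition of the vertex set of a graph, and let $I$ be a set of edges. We denote by $I/\cP$ the multigraph on $\cP$ formed by the edges of $I$ that join different parts. We use standard matroid terminology, and $\cl$ denotes closure.

The next lemma is the key step. Its proof adapts the exchange method of Win~\cite{Win} and F\"urer and Raghavachari~\cite{FR} for spanning trees of small degree. Ellingham and Zha~\cite{EZ} applied this method to tough graphs, and Hasanvand~\cite{Has} extended it to unions of spanning trees. Here the degree bounds are replaced by a matroid on the vertices.

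\begin{LEM}\label{lem:key}
Let $H$ be a graph and $\cA$ a partition of $V(H)$ into classes. Let $N$ be a matroid on $V(H)$ that is the direct sum of its restrictions to the classes. Then one of the following holds.
\begin{enumerate}[(i)]
\item There is a matching $I$, consisting of edges between different classes, such that $V(I)$ is independent in $N$ and $I/\cA$ splits into two spanning trees.
\item For some $r\ge1$, there are a partition $\cP$ of $V(H)$ into $r+1$ unions of classes and a set $B$ of at most $4r-2$ vertices such that every edge of $H$ joining different parts of $\cP$ has an end in $\cl(B)$.
\end{enumerate}
\end{LEM}

\begin{proof}
We may delete all edges inside classes. A matching $I$ is \emph{admissible} if $V(I)$ is independent in $N$ and $I/\cA$ is $2$-sparse. Fix an admissible $I$ of maximum size. If (i) fails, then $|I|<2(|\cA|-1)$.

Let $T$ be a union of classes. A \emph{frame} of $T$ is a matching of $H[T]$ that splits into two spanning trees on the classes in $T$. For a partition $\cP$ into unions of classes, let $B_\cP$ be the set of ends of those edges of $I$ that join different parts. Call $\cP$ \emph{good} if every $T\in\cP$ has the following two properties.
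\begin{enumerate}[(1)]
\item The edges of $I$ inside $T$ form a frame of $T$.
\item For each $v\in T\setminus\cl(B_\cP)$, there is a frame $J_v$ of $T$ such that $V(J_v)$, $B_\cP\cap T$ and $\{v\}$ are pairwise disjoint and their union is independent in $N$.
\end{enumerate}
The partition $\cA$ is good, with empty frames. Choose a good $\cP$ with as few parts as possible, and put $B=B_\cP$ and $r=|\cP|-1$. By (1) and counting edges, $I/\cP$ is $2$-sparse and has $|I|-2(|\cA|-|\cP|)\le 2r-1$ edges. Thus $r\ge1$ and $|B|\le4r-2$. We show that $\cP$ and $B$ satisfy (ii).

Suppose that an edge $e=uw$ joins different parts $T_u\ni u$ and $T_w\ni w$, and that $u,w\notin\cl(B)$. Obtain $I^*$ from $I$ by replacing its edges inside $T_u$ by $J_u$, replacing its edges inside $T_w$ by $J_w$, and adding $e$. Since $N$ is a direct sum over the parts, $I^*$ is a matching with $V(I^*)$ independent. Moreover, $I^*$ induces a frame on every part and $|I^*|>|I|$. If $I^*/\cP=(I+e)/\cP$ were a union of two forests, then so would be $I^*/\cA$, contrary to the choice of $I$.

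Hence there is a minimal nonempty $\cZ\subseteq\cP$ spanning more than $2(|\cZ|-1)$ edges of $I^*/\cP$. The edges it spans are $e$ and a set $F\subseteq I$ of exactly $2(|\cZ|-1)$ edges. The set $F$ splits into two spanning trees on $\cZ$. By the minimality of $\cZ$, so does $F+e-f$ for every $f\in F$.

Merge the parts in $\cZ$ into one part $T$, obtaining a partition $\cP'$ with $B':=B_{\cP'}=B\setminus V(F)$. We show that $\cP'$ is good, which contradicts the choice of $\cP$. The parts other than $T$ are unaffected, and $T$ satisfies (1). To check (2), let $v\in T\setminus\cl(B')$.

If $v\notin\cl(B)$, take the edges of $I$ inside $T$, and replace those inside the part of $\cP$ containing $v$ by $J_v$. This gives the required frame.

If $v\in\cl(B)$, then there is $b\in B\setminus B'$ such that $B-b+v$ is a basis of $\cl(B)$. Indeed, take $b=v$ if $v\in B$, and otherwise take $b$ in the fundamental circuit of $v$ with respect to $B$. Since $V(I^*)$ is independent and contains $B$, we have $v\notin V(I^*)-b$, and $V(I^*)-b+v$ is independent. Let $f\in F$ be the edge with end $b$. The edges of $I^*-f$ inside $T$ form the required frame.
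\end{proof}

\section{Proof of Theorem~\ref{main}}

We first prove (a). Lowering $t$ to $5$ if necessary does not change $K$, so we assume $4<t\le5$. We may also assume that $G$ is not complete. Then $G$ is $9$-connected and $\alpha:=\alpha(G)\ge2$. Put
\[
\mu=\min\{\alpha,\lceil\sqrt n\,\rceil\}\ge2,\qquad \lambda=40K^2,\qquad k=71\mu .
\]
The choice of $K$ gives
\begin{equation}\label{eq:K}
\frac K{K-1}\le\frac t4 .
\end{equation}
We refer to the situation $\mu=\alpha$ as \emph{Case 1} and to $\mu<\alpha$ as \emph{Case 2}. In Case 2 we have $n\le\mu^2$.

Since $\mu\le2\min\{\alpha,\sqrt n\}$, we have $\sigma_2(G)\ge2(\alpha+3\lambda\mu)$. Therefore
\[
Q=\{v\in V(G):d_G(v)<\alpha+3\lambda\mu\}
\]
is a clique. If $1\le|Q|\le4$, let $P_0$ be a path whose set of internal vertices is $Q$; it exists because $\delta(G)\ge9$. Otherwise let $P_0$ be empty. Put $G'=G-V(P_0)$, and note that $|V(P_0)|\le6$.

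\begin{CLA}\label{cl:R}
There is a set $R$ with $Q\cap V(G')\subseteq R\subseteq V(G')$ such that every $v\in V(G)\setminus Q$ has at least $\lambda\mu$ neighbors in $R$. In Case 1 we may take $R=V(G')$. In Case 2 we may require every $v\in V(G)\setminus Q$ to have at least $\alpha+\lambda\mu/2$ neighbors outside $R\setminus Q$.
\end{CLA}

\begin{proof}
Case 1 is clear. In Case 2, fix for each $v\notin Q$ a set $N_v$ of exactly $\alpha+3\lambda\mu$ neighbors. Put each vertex of $G$ in a set $R^*$ independently with probability $2\lambda\mu/(\alpha+3\lambda\mu)$. By Chernoff's bound, $|N_v\cap R^*|$ lies outside $[\frac32\lambda\mu,\frac52\lambda\mu]$ with probability at most $2e^{-\lambda\mu/24}<\mu^{-2}\le1/n$. So for some $R^*$ this happens for no $v$. Take $R=(R^*\cup Q)\setminus V(P_0)$.
\end{proof}

An \emph{ordinary kernel} is a set $X\subseteq R\setminus Q$ such that $|X|\ge2k$ and $G[X]$ is $k$-connected. Choose a family $\cX$ of disjoint ordinary kernels that covers as many vertices as possible and, subject to this, has as few members as possible. Lemma~\ref{lem:Mader}, applied with $2k$, shows that
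\begin{equation}\label{eq:sparse}
\text{no nonempty subset of }R\setminus\Big(Q\cup\bigcup\cX\Big)\text{ induces minimum degree at least }8k .
\end{equation}
From now on, the \emph{kernels} are the members of $\cX$, together with $Q$ if $|Q|\ge5$. Let $m$ be their number.

\begin{CLA}\label{cl:m}
We have $m\le3\mu$.
\end{CLA}

\begin{proof}
It suffices to prove $|\cX|\le2\mu$. In Case 2, $|\cX|\le n/(2k)\le\mu$.

In Case 1, we show by induction that for each nonempty $\cY\subseteq\cX$, some set of at most $k(|\cY|-1)$ vertices meets all edges between different members of $\cY$. This is trivial if $|\cY|=1$. Otherwise $G[\bigcup\cY]$ has a cutset $Z$ with $|Z|<k$, by the choice of $\cX$. For each $X\in\cY$, the graph $G[X\setminus Z]$ is nonempty and connected. So $\cY$ divides into two nonempty subfamilies such that $Z$ meets all edges between them. Apply induction to both subfamilies and add $Z$.

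For $\cY=\cX$, the resulting set contains at most half of the members of $\cX$, since each has at least $2k$ vertices. Choosing a vertex outside this set from each remaining member gives an independent set. Thus $|\cX|\le2\alpha=2\mu$.
\end{proof}

We now grow the kernels into a partition of $V(G')$. We maintain a family $\cA$ of disjoint \emph{classes}, with union $A$, and a multigraph $\Gamma$ on $\cA$. At the start, the classes are the kernels, $\Gamma$ has no edges, and no vertex is marked. A vertex is \emph{available} if it lies in $A\cap R$ and is unmarked. We apply the following operations as long as possible, always giving priority to (O1).

\begin{enumerate}[(O1)]
\item Suppose that $j\ge2$ classes span exactly $2K(j-1)$ edges of $\Gamma$. Replace these classes by their union. In $\Gamma$, delete these edges and identify the $j$ vertices.
\item Suppose that $v\in V(G')\setminus A$ has $14\mu$ available neighbors in a class $Y$. Add $v$ to $Y$, and draw an arc from $v$ to each of these $14\mu$ neighbors.
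\item Suppose that $z\in V(G')\setminus A$ has a set $S_z$ of $K$ available neighbors in a class $Y$, and a set $S'_z$ of $K$ available neighbors in another class $Y'$. Add $z$ to $Y$ and call $z$ a \emph{connector}. Mark $z$ and all of $S_z\cup S_z'$. Add to $\Gamma$ an edge $YY'$ labelled $z$.
\end{enumerate}

The multigraph $\Gamma$ is always $2K$-sparse. Indeed, (O1) preserves this property by counting edges, and (O3) adds an edge only when the sparsity inequality is strict for all sets of at least two classes. By Lemma~\ref{lem:NW}, the edges deleted in an application of (O1) split into $2K$ spanning trees on the $j$ merged classes. Counting the deleted and the remaining edges of $\Gamma$ shows that there are at most $2Km\le6K\mu$ connectors. Consequently,
\begin{equation}\label{eq:marks}
\text{at most }6K(2K+1)\mu\text{ vertices are marked.}
\end{equation}

\begin{CLA}\label{cl:A}
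When the process stops, $A=V(G')$.
\end{CLA}

\begin{proof}
Let $v\in V(G')\setminus A$. Then $v\notin Q$. As (O3) does not apply, at most one class contains $K$ or more available neighbors of $v$. As (O2) does not apply, such a class contains fewer than $14\mu$ of them. By Claim~\ref{cl:m} and~\eqref{eq:marks}, $v$ has at most
\[
14\mu+3K\mu+6K(2K+1)\mu=(12K^2+9K+14)\mu
\]
neighbors in $A\cap R$. By Claim~\ref{cl:R}, it has at least $(28K^2-9K-14)\mu\ge568\mu=8k$ neighbors in $R\setminus A$. So if $A\ne V(G')$, then $R\setminus A$ is nonempty and contradicts~\eqref{eq:sparse}.
\end{proof}

From here on, $\cA$ is the final partition of $V(G')$. Each class contains a kernel, and in particular $m\ge1$.

We next define a matroid $M$ on $V(G')$ that records what is needed to hold each class together. It is the direct sum of the following matroids, all other vertices being loops.
\begin{itemize}
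\item For each connector $z$, take the uniform matroids of rank one on $S_z$ and on $S'_z$.
\item For each application of (O1), divide its $2K$ spanning trees into a first and a second group of $K$ trees. For each group, take the cycle matroid of the union of its trees, identifying each edge with the connector that labels it.
\end{itemize}
The ground sets of these summands are disjoint, and each lies within one class. Hence the dual matroid $N=M^*$ is the direct sum of its restrictions to the classes.

The matroid $M$ has $K$ disjoint bases. Their complements are independent in $N$, and every vertex lies in at least $K-1$ of these complements. Thus any $S\subseteq V(G')$ has rank at least $\frac{K-1}K|S|$ in $N$. With~\eqref{eq:K}, this gives
\begin{equation}\label{eq:closure}
|\cl_N(B)|\le\frac t4\,|B|\qquad\text{for every }B\subseteq V(G').
\end{equation}

\begin{CLA}\label{cl:I}
There is a matching $I$ of $G'$, consisting of edges between different classes, such that $I/\cA$ splits into two spanning trees and $V(I)$ is disjoint from some basis $B^*$ of $M$.
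\end{CLA}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:key}, applied to $G'$, $\cA$ and $N$, yields a partition $\cP$ with $r+1\ge2$ parts and a set $B$ as in (ii). The set $S=\cl_N(B)$ meets every edge of $G'$ between different parts. By~\eqref{eq:closure},
\begin{equation}\label{eq:S}
|S|\le\frac t4(4r-2)<tr-2 .
\end{equation}
Since $tr\le5m\le15\mu<2k$, the set $S$ contains no member of $\cX$.

If $S$ contains no kernel, then each part has a vertex outside $S$. So $G-(S\cup V(P_0))$ has at least $r+1$ components, and toughness gives $|S|\ge t(r+1)-6>tr-2$. This contradicts~\eqref{eq:S}.

Otherwise $Q$ is a kernel and $Q\subseteq S$. Then $P_0$ is empty, and at least $r$ parts have a vertex outside $S$. If $r\ge2$, toughness gives $|S|\ge tr$. If $r=1$, then $|S|\ge|Q|\ge5\ge tr$. Both contradict~\eqref{eq:S}.
\end{proof}

For each connector $z$, the basis $B^*$ contains exactly one vertex $s_z\in S_z$ and exactly one vertex $s'_z\in S_z'$. For $i=1,2$, let $\cL_i$ consist of the following paths.
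\begin{itemize}
\item For each application of (O1), the connectors of its $i$-th group that lie in $B^*$ form a spanning tree on the merged classes. For each such connector $z$, take the path $s_zzs'_z$.
\item Take each edge of the $i$-th spanning tree of $I/\cA$. If an end $z$ of this edge is a connector, extend the path by the edge $zs_z$. Note that $s_z$ is in the same class as $z$.
\end{itemize}
Since $V(I)\cap B^*=\emptyset$, all these paths are pairwise vertex-disjoint. Each has at most four vertices, its internal vertices are connectors, and its ends are not. Also $|\cL_1|=|\cL_2|=m-1$. Let $U$ be the set of vertices on these paths, so that $|U|\le24\mu$.

We also prepare a family $\cF$ of paths that the cycle will be forced to contain. Put $P_0$ in $\cF$ if it is nonempty. In Case 2, add a maximal family of disjoint paths of order $\mu$ in $G'-(R\cup U)$. There are at most $n/\mu\le\mu$ of these. In Case 2, let $W$ be the set of vertices of $G'-(R\cup U)$ that they do not cover. Then
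\begin{equation}\label{eq:W}
G[W]\text{ has no path of order }\mu .
\end{equation}
Extend each path of $\cF$ at both ends by an edge to an unmarked vertex of $R\setminus U$, using distinct new vertices throughout. This is possible by Claim~\ref{cl:R} and~\eqref{eq:marks}: the old ends are not in $Q$, and
\[
\lambda\mu\ \ge\ 6K(2K+1)\mu+24\mu+2(\mu+1).
\]
The family $\cL_1\cup\cL_2\cup\cF$ now consists of at most $2(m-1)+\mu+1\le7\mu$ disjoint paths. Their ends are vertices of $G'$ that are not connectors. Each of their internal vertices is a connector or lies outside $R$.

\begin{CLA}\label{cl:legs}
These paths can be extended to disjoint paths that have both ends in kernels and no internal vertex in a kernel. Regarded as edges on the set of kernels, each of $\cL_1$ and $\cL_2$ then forms a spanning tree.
\end{CLA}

\begin{proof}
Consider the digraph formed by the arcs drawn in (O2), on the vertices of $G'$ that are not connectors. It is acyclic, since arcs point to vertices that entered $A$ earlier. Its sinks are the vertices of the kernels, and every other vertex has out-degree $14\mu$.

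Let $E$ be the set of ends of our paths, so that $|E|\le14\mu$. If fewer than $|E|$ vertices are deleted, then some vertex of $E$ survives, and from it we can follow arcs through surviving vertices until we reach a sink. By Menger's theorem, there are $|E|$ disjoint directed paths from $E$ to the kernels, some possibly trivial. Every head of an arc lies in $R$ and is not a connector. Hence these directed paths avoid the internal vertices of our paths, and we use them as the extensions.

At every stage of the process, each arc lies inside a class. So the extension from a vertex $v$ ends in a kernel that belongs to the same class as $v$ at all times after $v$ enters $A$. It follows by induction over the applications of (O1) that the kernels in any class are connected by the paths of $\cL_i$ of the first kind. The paths of the second kind connect the final classes. Since $|\cL_i|=m-1$, the family $\cL_i$ forms a spanning tree.
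\end{proof}

\begin{CLA}\label{cl:cycle}
The graph $G$ has a cycle $C_0$ that contains $Q$, all paths of $\cF$, and at least $\mu$ vertices of every member of $\cX$.
\end{CLA}

\begin{proof}
Regard the extended paths as edges of a multigraph on the kernels. The spanning tree $\cL_2$ has a subset $\cL_2'$ with the same odd-degree vertices as $\cL_1\cup\cF$. Then $\cL_1\cup\cF\cup\cL_2'$ is connected and spanning, and all its degrees are even. If it has no edge, then $m=1$, and we add one edge of $G$ inside the kernel as a loop. Take an Euler tour.

Each passage of the tour through a kernel determines a pair of distinct vertices of that kernel, namely the ends of the two consecutive paths. All these pairs are disjoint, and each kernel contains at least one and at most $7\mu$ of them. Joining all pairs by disjoint paths inside their kernels produces a single cycle.

If $Q$ is a kernel, join all but one of its pairs by edges, and join the last pair by a path through all remaining vertices of the clique $Q$. If $Q$ is not a kernel, then it is empty or lies on $P_0$.

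In a kernel $X\in\cX$, choose one pair $\{u,v\}$. Since $\delta(G[X])\ge71\mu$, there is a $(u,u')$-path of order $\mu$ in $G[X]$ that contains no vertex of any pair except $u$. Deleting its vertices other than $u'$ leaves a $70\mu$-connected graph. By Lemma~\ref{lem:TW}, we can join $u'$ to $v$, and also join all other pairs, by disjoint paths in this graph.
\end{proof}

Let $C$ be a longest cycle with $V(C)\supseteq V(C_0)$, and suppose that $C$ is not hamiltonian. By Lemma~\ref{lem:insert},
\begin{equation}\label{eq:final}
|N_G(H)|<\alpha\qquad\text{for every component $H$ of }G-V(C).
\end{equation}

In Case 1, take any such component $H$. Then $V(H)\subseteq R\setminus Q$. Suppose that $H$ meets some $X\in\cX$. Since $|X\cap V(C)|\ge\mu=\alpha$, the set $X\setminus N_G(H)$ meets both $H$ and $C$. It also induces a connected graph, as $k>\alpha$. This is impossible, because $H$ is a component of $G-N_G(H)$. So $H$ meets no member of $\cX$. But~\eqref{eq:final} gives $\delta(H)\ge3\lambda\mu\ge8k$, contrary to~\eqref{eq:sparse}.

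In Case 2, every vertex outside $C$ lies in $(R\setminus Q)\cup U\cup W$. If $W\not\subseteq V(C)$, let $v$ be an end of a longest path in $G[W\setminus V(C)]$. Otherwise let $v$ be any vertex outside $C$. By~\eqref{eq:W}, $v$ has fewer than $\mu$ neighbors in $W\setminus V(C)$. Since $v\notin Q$, Claim~\ref{cl:R} shows that $v$ has at least
\[
\alpha+\lambda\mu/2-24\mu-\mu\ \ge\ \alpha
\]
neighbors on $C$. This contradicts~\eqref{eq:final} and proves (a).

\medskip
For (b), we enlarge the examples of Bauer, Broersma and Veldman~\cite{BBV}. Let $\ell\ge2$, $h=2\ell+1$ and $q\ge6h+3$. Take disjoint cliques $B_0,B_1,B_1',\dots,B_h,B_h'$, each of order $q$. For $1\le i\le h$ and $j=1,2$, choose vertices $a_{ij}\in B_0$, $b_{ij}\in B_i$ and $b'_{ij}\in B_i'$, all distinct, and add the triangle $T_{ij}$ on these three vertices. Finally add a set $Z$ of $\ell$ vertices, each adjacent to all other vertices. The resulting graph $G$ has $\alpha(G)\le2h+1$ and $\delta(G)\ge q-1$.

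Suppose that $G$ has a hamiltonian cycle. Deleting $Z$ from it leaves a forest $F$ consisting of at most $\ell$ paths. As $h>2\ell$, there is an index $i$ such that all vertices of $B_i\cup B_i'$ have degree two in $F$. The vertices of $B_i\setminus\{b_{i1},b_{i2}\}$ have no neighbors outside $B_i\cup Z$. Since $F$ is acyclic, $F[B_i]$ is therefore a spanning $(b_{i1},b_{i2})$-path of $B_i$. The same holds for $B_i'$. For $j=1,2$, each of $b_{ij}$ and $b'_{ij}$ then has an edge of $F$ in $T_{ij}$, so $F$ joins these two vertices within $T_{ij}$. This gives a cycle in $F$, a contradiction.

Now let $c=c(G-S)\ge2$. Then $Z\subseteq S$ and $c\le2h+1$. If $S$ contains one of the cliques, then $|S|\ge q\ge3c$. Otherwise, each component not meeting $B_0$ lies in some $B_i\cup B_i'$. If $B_i\cup B'_i$ contains $s\in\{1,2\}$ such components, then $S$ contains at least $s$ vertices of each of $T_{i1}$ and $T_{i2}$. Hence $|S|\ge\ell+2(c-1)$, and
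\[
\frac{|S|}{c}\ \ge\ 2+\frac{\ell-2}{2h+1}\ =\ \frac{9\ell+4}{4\ell+3}.
\]
The right-hand side tends to $\frac94$ as $\ell$ grows. Given $t<\frac94$, fix $\ell$ so that it is at least $t$, and let $q$ tend to infinity. This proves (b). \qed

\end{document}
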